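\documentclass{amsart}
\usepackage{amssymb}

\newtheorem{theorem}{Theorem}
\newtheorem{proposition}{Proposition}
\theoremstyle{definition}
\newtheorem{definition}{Definition}
\newtheorem{notation}{Notation}
\newtheorem{algo}{Algorithm}
\numberwithin{equation}{section}

\newcommand{\R}{\mathrm{R}}
\newcommand{\CC}{\mathrm{C}}
\newcommand{\D}{\mathrm{D}}
\newcommand{\eps}{\varepsilon}
\newcommand{\Reps}{\R\langle\eps\rangle}
\newcommand{\Ceps}{\CC\langle\eps\rangle}
\newcommand{\Rgam}{\R\langle\eps\rangle\langle\gamma\rangle}
\newcommand{\Reali}{\mathrm{Reali}}
\newcommand{\Res}{\mathrm{Res}}
\newcommand{\Rep}{\mathrm{Rep}}
\newcommand{\PP}{\mathcal{P}}
\newcommand{\GG}{\mathcal{G}}

\begin{document}

\title{Quantitative Curve Selection by Penalization}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We give a short proof of the quantitative curve selection lemma of Basu and
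Roy, including its complexity bound. The path comes from minimizing an
explicit penalty function, and its description is read from a determinant.
For a set defined by polynomials of degree at most $d$ in $k$ variables, we
compute a description of degree $((2d+1)^{2k},(2d+1)^{k-1})$, in place of
$(O(d)^{3k+3},O(d)^k)$. The argument also shows that the path can be chosen on
an algebraic curve of degree at most $(2d+1)^k$.
\end{abstract}

\maketitle

\section{Introduction and statement}

Throughout, $\R$ is a real closed field, $\CC=\R[\sqrt{-1}]$, and
$\D\subset\R$ is an ordered domain. Our subject is a classical theorem of
{\L}ojasiewicz \cite{Loj} (see also \cite{Milnor}).

\begin{theorem}[Curve Selection Lemma]\label{csl}
If $x$ is in the closure of a semi-algebraic set $S\subset\R^k$, then for some
$t_0>0$ there is a continuous semi-algebraic map $\varphi:[0,t_0)\to\R^k$ with
$\varphi(0)=x$ and $\varphi(t)\in S$ for $t>0$.
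\end{theorem}

Jelonek and Kurdyka \cite{JK} obtained a bound $d^{O(k^2)}$ on the degree of
such a path. Basu and Roy \cite{BR} brought it down to $d^{O(k)}$ and gave an
algorithm. They intersect $S$ with a sphere of infinitesimal radius, perturb
with two more infinitesimals, and call a parametrized algorithm that samples
the connected components of real algebraic sets. One infinitesimal is then
removed by a limit, and another by elimination and Cauchy bounds. The proof
given here uses no sampling algorithm and no connected components, and it has
no counterpart to that last step. It does not assume Theorem~\ref{csl}.

Here is the idea. Let $x=0$, and let $S$ be given by equations $P=0$ and
inequalities $Q>0$. Replace each $Q>0$ by $Q\ge t$. The resulting closed set
$S_t\subset S$ contains any given point of $S$ once $t$ is small, so a point
of $S_t$ nearest to the origin tends to $0$ with $t$. We measure nearness by
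$\sum X_i^{2d+2}$ and enforce the constraints by a quadratic penalty with a
large weight. The critical equations then read
$X_i^{2d+1}=\text{terms of lower degree}$, and they are solved by linear
algebra. Sending the weight to infinity amounts to taking a leading
coefficient.

Sets, points and paths are encoded as in \cite{BR}. Recall that the
\emph{Thom encoding} of a real root of a non-zero univariate polynomial is the
list of the signs of its derivatives there. It determines the root.

\begin{definition}
Let $\PP\subset\D[X_1,\dots,X_k]$ be finite. For a \emph{sign condition}
$\sigma\in\{0,1,-1\}^{\PP}$, let $\Reali(\sigma)\subset\R^k$ be the set where
each $P\in\PP$ has the sign $\sigma(P)$. A \emph{$\PP$-semi-algebraic set} is
a union of such sets, specified by a Boolean formula in the signs of the
members of $\PP$.
\end{definition}

\begin{definition}
A \emph{real univariate representation} $\xi$ of degree $d'$ consists of a
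monic $f_\xi\in\D[A]$ of degree $d'$, polynomials
$g_{\xi,0},\dots,g_{\xi,k}\in\D[A]$ of smaller degree, and the Thom encoding
of a root $a_\xi\in\R$ of $f_\xi$ with $g_{\xi,0}(a_\xi)\ne0$. Its
\emph{associated point} has coordinates $g_{\xi,i}(a_\xi)/g_{\xi,0}(a_\xi)$.
Elements of $\D_\xi=\D[A]/(f_\xi)$ are evaluated in $\R$ by $A\mapsto a_\xi$.
\end{definition}

\begin{definition}
Let $\varphi:[0,t_0)\to\R^k$ be a continuous semi-algebraic path starting at
the point associated to $\xi$. A \emph{description} of $\varphi$ is a pair
$((f,g_0,\dots,g_k),\tau)$, with $f,g_i\in\D_\xi[T,U]$, such that for
$0<t<t_0$ the polynomial $f(t,U)$ has a root $u(t)$ with Thom encoding $\tau$,
and
\[
g_0(t,u(t))\ne0,\qquad
\varphi_i(t)=\frac{g_i(t,u(t))}{g_0(t,u(t))}\quad(1\le i\le k).
\]
It has \emph{degree at most} $(p,q)$ if $f$ and the $g_i$ have degree at most
$p$ in $T$ and at most $q$ in $U$.
\end{definition}

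We can now state the result to be proved, which is \cite[Theorem 2]{BR}. We
assume $s,d,k\ge1$. In complexity estimates, $d$ and $d'$ are taken to be at
least $2$, and sign tests count as arithmetic operations.

\begin{theorem}[Quantitative Curve Selection Lemma]\label{qcsl}
Suppose that $\PP\subset\D[X_1,\dots,X_k]$ has $s$ elements, of degree at most
$d$, that $S$ is $\PP$-semi-algebraic, and that $x\in\bar S$ is associated to
a representation $\xi$ of degree $d'$. Put
\[
N=(2d+6)(2d+5)^{k-1},\qquad N'=5(k(2d+4)+2)N.
\]
Then some path $\varphi$ as in Theorem~\ref{csl} has a description of degree
at most $(2dNN'^2,N)$, and $d'^{O(1)}s^kd^{O(k)}$ arithmetic operations in
$\D$ suffice to compute one.
\end{theorem}

It will follow from a sharper statement. Write
\[
n_k=(2d+1)^k,\qquad
\Sigma(x,\PP)=\{\sigma\mid x\in\overline{\Reali(\sigma)}\}.
\]
A \emph{little path for $\sigma$} is a path as in Theorem~\ref{csl} for the
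set $\Reali(\sigma)$ and the point~$x$.

\begin{theorem}[Little paths of small degree]\label{little}
Let $\PP$ be as in Theorem~\ref{qcsl}, and let $x\in\R^k$ be associated to
$\xi$ of degree $d'$.
\begin{enumerate}
\item[(a)] Every $\sigma\in\Sigma(x,\PP)$ has a little path with a description
of degree at most $(n_k,n_k)$.
\item[(b)] With $d'^{O(1)}s^kd^{O(k)}$ arithmetic operations in $\D$, one can
compute $\Sigma(x,\PP)$ and, for each of its elements, a description of degree
at most $(n_k^2,n_{k-1})$ of a little path.
\end{enumerate}
\end{theorem}

The intermediate result used by Basu and Roy \cite[Theorem 3]{BR} is
different. Its complexity has the factor $s^{k+1}$, and it also concerns
connected components on the sphere, bitsizes and an explicit $t_0$. These
matters are not part of Theorem~\ref{qcsl}, and we do not treat them.

The individual devices in our proof are known. Quadratic penalties go back to
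Courant \cite{Courant}. Adding high even powers, so that the critical
equations form a Gr\"obner basis, is done in \cite[Chapter 12]{BPR} and
\cite{HJ}. The polynomials $H_j$ below come from \cite[Chapter 13]{BPR} and
also appear in \cite{BR}. A similar perturbation limits the number of active
constraints in \cite{JPT}, where the algebraic degree of a minimizer is
bounded. Recovering limits of solutions from an extreme coefficient of a
characteristic polynomial, and from its derivatives, follows Canny
\cite{Canny} and Renegar \cite{Renegar} (see also \cite{Rouillier}). The
closest curve selection argument known to us is Wang's
\cite[Lemma 2.9.8]{Wang}, for the special case of a quotient of two real
forms. It uses an auxiliary function with a dominant top-degree term, and the
same degree count as Proposition~\ref{det}(a). What we add is to take the
margin $t$ as the parameter of the path and to put all constraints into one
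penalty, which lets these devices handle an arbitrary semi-algebraic set
directly.

\section{Proving Theorem \ref{little}}

We first solve a problem about weak inequalities depending on a parameter.
Applying the solution in $k$ variables gives part (a), and applying it again
in $k-1$ variables gives part (b). Apart from linear algebra and Buchberger's
criterion, we use the following textbook facts.

\begin{enumerate}
\item[(F1)] \emph{Puiseux series} \cite[Chapters 2, 3 and 5]{BPR}. The field
$\Reps$ of algebraic Puiseux series is real closed, with algebraic closure
$\Ceps$. It is the field of germs at $0^+$ of continuous semi-algebraic
functions, and the sign of a germ is the sign of its values at small $t>0$.
Such a germ is constant or strictly monotone. Over any real closed field, a
continuous semi-algebraic function attains its minimum on a non-empty closed
and bounded semi-algebraic set.

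\item[(F2)] \emph{Resultant} \cite[Chapter IX, \S3]{Lang}. The resultant of
$k+1$ polynomials $F_0,\dots,F_k$ of degree at most $d$ in $X_1,\dots,X_k$ is
an integer form of degree $(k+1)d^k$ in their coefficients. It is non-zero if
their homogenizations in degree $d$ have no common projective zero over the
algebraic closure. It can be written $\sum A_jF_j$, where the $A_j$ are
integer polynomials in $X$ and in the coefficients.

\item[(F3)] \emph{Determinants and signs} \cite{Berkowitz},
\cite[Chapter 10]{BPR}. A determinant of size at most $p$, whose entries are
polynomials over $\D$ of degree at most $p$ in four variables, costs
$p^{O(1)}$ operations in $\D$. Given $f\ne0$ and $q_1,\dots,q_r$ in $\D[T,U]$
of degree at most $p$, the Thom encodings of the roots $u\in\Reps$ of
$f(\eps,U)$, with the signs of all the $q_i(\eps,u)$, cost $r\,p^{O(1)}$
operations. Both tasks need only ring operations and sign tests in $\D$, since
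the second reduces to signs of subresultant determinants.
\end{enumerate}

An element of $\Reps$ is \emph{infinitesimal} if it is zero or has positive
order in $\eps$, and a point is infinitesimal if its coordinates are. We use
one auxiliary infinitesimal $\gamma$. An element of $\Rgam$ is \emph{bounded}
if it has no negative power of $\gamma$, or equivalently if its absolute value
is at most some element of $\Reps$. On bounded elements, setting $\gamma=0$ is
a ring homomorphism $\lim_\gamma$ to $\Reps$ which preserves weak
inequalities.

\begin{notation}\label{setup}
Let $G_1,\dots,G_m\in\D[T,X_1,\dots,X_k]$ have degree at most $d$ in $X$ and
at most $e$ in $T$, where $m,e\ge1$. Here $k=0$ is allowed. Put $n=n_k$,
$M=(k+1)d^k$, and
\[
H_j=1+\sum_{i=1}^k j^iX_i^d,\qquad E_j=Z^{M}(ZG_j+H_j)\in\D[T,Z,X].
\]
We embed $\D[T,Z]$ in $\Rgam$ by $T=\eps$, $Z=1/\gamma$, and omit these two
arguments when evaluating. To $J\subset\{1,\dots,m\}$ we attach the system
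\begin{equation}\label{crit}
X_i^{2d+1}=-\sum_{j\in J}E_j\frac{\partial E_j}{\partial X_i}
\qquad(1\le i\le k).
\end{equation}
\end{notation}

\begin{proposition}\label{penalty}
Let $w\in\Reps^k$ be infinitesimal. There are a set $J$ with at most $k$
elements and a bounded solution $z\in\Rgam^k$ of \eqref{crit} such that
$y=\lim_\gamma z$ is infinitesimal and
\begin{equation}\label{dominate}
G_j(w)\ge0\ \Longrightarrow\ G_j(y)\ge0\qquad(1\le j\le m).
\end{equation}
\end{proposition}

\begin{proof}
Let $I=\{j\mid G_j(w)\ge0\}$, and consider on $\Rgam^k$ the semi-algebraic
function
\[
F(X)=\frac1{2d+2}\sum_{i=1}^kX_i^{2d+2}+\frac12\sum_{j\in I}\min(0,E_j(X))^2 .
\]
It is continuous with bounded sublevel sets, so it attains its minimum at some
point $z$. Put $J=\{j\in I\mid E_j(z)<0\}$. The function $\frac12\min(0,a)^2$
has derivative $\min(0,a)$. Hence $F$ is differentiable, and the vanishing of
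its gradient at $z$ is \eqref{crit}.

Since $w$ is infinitesimal, $H_j(w)>0$, and so $E_j(w)>0$ for $j\in I$. The
inequality $F(z)\le F(w)$ therefore reads
\[
\sum_i z_i^{2d+2}+(d+1)\sum_{j\in J}E_j(z)^2\le\sum_i w_i^{2d+2}.
\]
Thus $z$ and the $E_j(z)$, $j\in J$, are bounded, and $y$ is infinitesimal.
Next,
\begin{equation}\label{small}
(G_j+\gamma H_j)(z)=\gamma^{M+1}E_j(z).
\end{equation}
The right side is non-negative for $j\in I\setminus J$ and has order at least
$M+1$ in $\gamma$ for $j\in J$. Applying $\lim_\gamma$ gives \eqref{dominate}.

Suppose that $J$ contains $k+1$ distinct indices, and let
$\rho\in\Reps[\gamma]$ be the resultant of the corresponding polynomials
$G_j+\gamma H_j$. It has degree at most $M$, and its coefficient of $\gamma^M$
is the resultant of these $H_j$. The $k+1$ equations
$\sum_{i=0}^kj^iX_i^d=0$ form a Vandermonde system in the $X_i^d$, so that
coefficient is not zero. But the last assertion of (F2), evaluated at $z$,
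shows with \eqref{small} that $\rho$ has order at least $M+1$. This is a
contradiction.
\end{proof}

The next task is to describe $y$.

\begin{notation}
The right sides of \eqref{crit} have degree at most $2d-1$ in $X$. The leading
monomials $X_i^{2d+1}$ are pairwise coprime, so the system is a Gr\"obner
basis for a degree order. Its quotient algebra has as a basis the $n$
monomials $X^\alpha$ with all $\alpha_i\le2d$. Let $L_i$ be the matrix of
multiplication by $X_i$. It is found by repeatedly replacing left sides of
\eqref{crit} by right sides, so its entries are in $\D[T,Z]$. With new
variables $\Lambda=(\Lambda_1,\dots,\Lambda_k)$, put
\[
\chi_J=\det\Big(U\,\mathrm{Id}-\sum_i\Lambda_iL_i\Big)\in\D[T,Z,\Lambda,U].
\]
For $h\in\D[T,\Lambda,U]$, $\nu\ge0$ and $\lambda\in\mathbb Z^k$, put
$\theta=\partial^\nu h/\partial U^\nu$ and
\[
\Rep(h,\nu,\lambda)=
\Big(\theta,\ \frac{\partial\theta}{\partial U},\
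-\frac{\partial\theta}{\partial\Lambda_1},\dots,
-\frac{\partial\theta}{\partial\Lambda_k}\Big)\Big|_{\Lambda=\lambda}
\in\D[T,U]^{k+2}.
\]
\end{notation}

\begin{proposition}\label{det}
\leavevmode
\begin{enumerate}
\item[(a)] The degrees of $\chi_J$ in $U$, $T$ and $Z$ are at most $n$, $en$
and $(M+1)n$.
\item[(b)] Let $z\in\Rgam^k$ be a bounded solution of \eqref{crit}, let
$y=\lim_\gamma z$, and let $h$ be the leading coefficient of $\chi_J$ in $Z$.
There are $\nu<n$ and fewer than $n$ linear hyperplanes of $\Ceps^k$ such
that, for $\lambda\in\mathbb Z^k$ outside them,
$(f,g_0,\dots,g_k)=\Rep(h,\nu,\lambda)$ and $u=\lambda\cdot y$ satisfy
\begin{equation}\label{rep}
f\ne0,\qquad f(u)=0,\qquad g_0(u)\ne0,\qquad
y_i=g_i(u)/g_0(u)\quad(1\le i\le k).
\end{equation}
\end{enumerate}
\end{proposition}

\begin{proof}
(a) Each replacement lowers the degree in $X$ by at least $2$ and raises the
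degree in $T$ by at most $2e$. So the entry of
$U\,\mathrm{Id}-\sum\Lambda_iL_i$ in row $\beta$ and column $\alpha$, if
non-zero, has degree at most $e(1+|\alpha|-|\beta|)$ in $T$. Along any
permutation these bounds add up to $en$. The same count, with $M+1$ in place
of $e$, applies to $Z$. The degree in $U$ is the size $n$ of the matrix.

(b) The $L_i$ commute, so they are simultaneously triangularizable over
$\Ceps\langle\gamma\rangle$. Hence $\chi_J$ is a product of $n$ linear forms
in $(\Lambda,U)$, each monic in $U$. One of them is $U-\Lambda\cdot z$,
because evaluation at $z$ is a common eigenvector of the transposes of the
$L_i$, with eigenvalues $z_i$.

The coefficient of the lowest power of $\gamma$ in a product is the product of
the corresponding coefficients of the factors. For $\chi_J$ this coefficient
is $h$. So $h$ is a product of $n$ non-zero linear forms over $\Ceps$, one of
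which is $U-\Lambda\cdot y$. Write $h=(U-\Lambda\cdot y)^{\nu+1}q$, with $q$
not divisible by $U-\Lambda\cdot y$. Then $q(\Lambda,\Lambda\cdot y)$ is, up
to a non-zero constant, a product of $n-\nu-1$ non-zero linear forms in
$\Lambda$. These define the hyperplanes. By Leibniz's rule,
\[
\theta=(U-\Lambda\cdot y)\,r,\qquad
r\equiv(\nu+1)!\,q\pmod{U-\Lambda\cdot y}.
\]
Therefore $f(u)=0$, $g_0(u)=r(\lambda,u)\ne0$ and $g_i(u)=y_i\,r(\lambda,u)$.
Finally $f\ne0$, since $\partial f/\partial U=g_0$.
\end{proof}

Whenever \eqref{rep} holds for some $u\in\Reps$, we call $(f,g_0,\dots,g_k)$,
together with the Thom encoding of $u$, a \emph{description of the point} $y$.
If $y$ is infinitesimal, then by (F1) this is also a description of a path
$\varphi$ starting at $0$, with germ $y$, for any small enough $t_0$. Being
infinitesimal can be tested by signs, as follows.

\begin{proposition}\label{gap}
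Let $p$ be odd, and let $y\in\Reps^k$ have a description with $\deg_Uf\le p$.
Then $y$ is infinitesimal if and only if $y_i^{p+1}<\eps$ for all $i$.
\end{proposition}

\begin{proof}
The condition is sufficient because $p+1$ is even. Conversely, let $y_i\ne0$
have order $\omega>0$. Since $y_i\in\R(\eps)(u)$, there is a non-trivial
relation $\sum_{a=0}^pc_ay_i^a=0$ with $c_a\in\R[\eps]$. Two of its non-zero
terms, with indices $a>b$, must have the same order. Then $(a-b)\omega$ is a
positive integer. So $\omega\ge1/p$, and $y_i^{p+1}$ has order greater
than~$1$.
\end{proof}

The algorithm now lists all candidates and tests them.

\begin{algo}[Listing Infinitesimal Points]\label{alg}
\leavevmode

\noindent\textbf{Input:} $G_1,\dots,G_m$ as in Notation~\ref{setup}.

\noindent\textbf{Output:} descriptions of degree at most $(en,n)$ of finitely
many infinitesimal points $y\in\Reps^k$, each with the signs of
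$G_1(y),\dots,G_m(y)$. For every infinitesimal $w\in\Reps^k$, one of these
points satisfies \eqref{dominate}.

\noindent\textbf{Complexity:} $m^{k+1}(ed^{k+1})^{O(1)}$ ring operations and
sign tests in $\D$.

\noindent\textbf{Procedure:} Do the following for every $J$ with at most $k$
elements and all integers $0\le a\le(M+1)n$, $0\le\nu<n$, $0\le c\le kn$.
\begin{enumerate}
\item[1.] Compute $(f,g_0,\dots,g_k)=\Rep(h,\nu,\lambda)$, where $h$ is the
coefficient of $Z^a$ in $\chi_J$ and $\lambda=(c,c^2,\dots,c^k)$. Discard it
if $f=0$.
\item[2.] By (F3), find the Thom encodings of the roots of $f$ in $\Reps$, and
the signs at these roots of
\[
g_0,\qquad Tg_0^{n+1}-g_i^{n+1}\ \ (1\le i\le k),\qquad
g_0^{2d}\,G_j\Big(\frac{g_1}{g_0},\dots,\frac{g_k}{g_0}\Big)\ \ (1\le j\le m).
\]
\item[3.] For each root at which $g_0\ne0$ and all $Tg_0^{n+1}-g_i^{n+1}$ are
positive, output the description and the last $m$ signs.
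\end{enumerate}
\end{algo}

\begin{proof}[Proof of correctness]
The degree bound is Proposition~\ref{det}(a). By Proposition~\ref{gap}, Step 3
keeps exactly the infinitesimal points. Given $w$, take $J$, $z$ and $y$ from
Proposition~\ref{penalty}. A linear hyperplane contains $(c,\dots,c^k)$ for at
most $k$ values of $c$. So some $c$ in the range avoids all the hyperplanes of
Proposition~\ref{det}(b), and $y$ is among the points output.
\end{proof}

\begin{proof}[Complexity analysis]
Let $B$ stand for any quantity bounded by $(ed^{k+1})^{O(1)}$. Since $n$, $M$
and $2^k$ are such quantities, there are $m^kB$ choices of $(J,a,\nu,c)$.

To obtain the $L_i$, reduce the monomials of degree at most $2dk+1$ in order
of increasing degree. There are $\binom{2dk+k+1}{k}\le(6d+6)^k$ of them. Each
is a basis element, or becomes a combination of earlier ones after one
replacement. By the count in Proposition~\ref{det}(a), all coefficients have
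degree at most $B$ in $T$ and $Z$. So this costs $B$ operations.

We never expand $\chi_J$ in all the $\Lambda_i$. Step 1 needs only its value
and its first partial derivatives at $\Lambda=\lambda$. For the $i$-th
derivative, substitute $\Lambda_i=\lambda_i+V$ and $\Lambda_l=\lambda_l$ for
$l\ne i$ in the matrix, and take the coefficient of $V$ in the determinant.
Only the four variables $T,Z,U,V$ occur, so Step 1 costs $B$ operations by
(F3). Step 2 costs $mB$. The total is $m^{k+1}B$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{little}]
We first move $x$ to the origin. We compute in the ordered domain
$\D[a_\xi]\subset\R$, storing its elements as elements of $\D_\xi$ and
replacing by $0$ those whose value is zero. A ring operation or a sign test
costs $d'^{O(1)}$ operations in $\D$, by (F3) applied to $f_\xi$. With
$b_i=g_{\xi,i}(a_\xi)$, replace each $P$ by
\[
b_0^{2d}\,P\big((b_1+X_1)/b_0,\dots,(b_k+X_k)/b_0\big).
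\]
This takes $s\,d^{O(k)}$ ring operations and preserves signs. A description
$(f,g_0,g_i)$ in the new coordinates gives the description
$(f,b_0g_0,b_ig_0+g_i)$ in the old ones, with the same degree bounds. So we
may assume that $x=0$ and $\D_\xi=\D$.

Let $\GG_e$ be the list of the $4s$ polynomials $\pm P$ and $\pm P-T^e$, for
$P\in\PP$. For a sign condition $\sigma$, let $W_e(\sigma)\subset\Reps^k$ be
the closed set defined by
\[
P=0\quad\text{if }\sigma(P)=0,\qquad
\sigma(P)\,P\ge\eps^e\quad\text{if }\sigma(P)\ne0.
\]
This is a conjunction of inequalities $G\ge0$ with $G\in\GG_e$. A path whose
germ is an infinitesimal point of $W_e(\sigma)$ is, for small $t_0$, a little
path for $\sigma$.

\smallskip
(a) Let $\sigma\in\Sigma(0,\PP)$. The set $W_1(\sigma)$ contains
$\Reali(\sigma)\subset\R^k$, so it has points of norm less than any given
positive element of $\R$. Hence a point $w\in W_1(\sigma)$ of least norm is
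infinitesimal. By \eqref{dominate}, Algorithm~\ref{alg} with input $\GG_1$
outputs an infinitesimal $y\in W_1(\sigma)$, with a description of degree at
most $(n_k,n_k)$.

\smallskip
(b) The call just made has complexity $s^{k+1}d^{O(k)}$. We save a factor $s$
by using a coordinate as the parameter. Put $e=n_k+1$. For each $i\le k$ and
$\kappa=\pm1$, substitute $X_i=\kappa T$ in $\GG_e$, and run
Algorithm~\ref{alg} in the other $k-1$ variables. The input has degree at most
$e$ in $T$, since $d\le e$. These $2k$ calls cost $s^kd^{O(k)}$ operations.

Complete each output description by $g_i=\kappa Tg_0$. It then describes a
path starting at $0$ in $\R^k$, along which the signs of $\PP$ are known. Its
degree is at most $en_{k-1}+1\le n_k^2$ in $T$ and at most $n_{k-1}$ in $U$.
Add the constant path, described by $(U,1,0,\dots,0)$, with the signs of $\PP$
at $0$. Every sign condition so obtained has a little path, and thus belongs
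to $\Sigma(0,\PP)$.

Conversely, let $\sigma\in\Sigma(0,\PP)$. If $0\in\Reali(\sigma)$, the
constant path serves. Otherwise let $y$ be the point found in (a), and let
$\varphi$ be the corresponding path. Then $y\ne0$. Choose $i$ with $y_i\ne0$,
and let $\kappa$ be its sign. By Proposition~\ref{gap} with $p=n_k$, for small
$t>0$ we have
\[
\sigma(P)\,P(\varphi(t))\ge t>\varphi_i(t)^e\qquad\text{whenever }\sigma(P)\ne0.
\]
The function $\kappa\varphi_i$ vanishes at $0$ and is positive for small
$t>0$. So it is strictly increasing near $0$, with a continuous semi-algebraic
inverse $\psi$. The germ $w$ of $\varphi\circ\psi$ is infinitesimal and has
$w_i=\kappa\eps$. Since $e$ is even, the last display shows that
$w\in W_e(\sigma)$. By \eqref{dominate}, applied to $w$ with its $i$-th
coordinate deleted, the call for $(i,\kappa)$ yields a point of $W_e(\sigma)$.
So $\sigma$ is obtained.
\end{proof}

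\begin{proof}[Proof of Theorem \ref{qcsl}]
The set $S$ is a finite union of sets $\Reali(\sigma)$, and $x$ is in the
closure of one of them. We find such a $\sigma$ by evaluating the formula for
$S$ on the elements of $\Sigma(x,\PP)$, which involves no operation in $\D$.
Theorem~\ref{little}(b) provides the description. Its degree is within the
stated bound, because $n_{k-1}\le N$ and $n_k^2\le N^2\le2dNN'^2$.
\end{proof}

\section{Consequences}

Both applications given in \cite[Section 3]{BR} become sharper.

\subsection{The algebraic curve carrying a little path}

The bound in the next theorem replaces $O(d)^{4k+3}$.

\begin{theorem}[Degree of the curve]
In the situation of Theorem~\ref{qcsl}, there is a path as in
Theorem~\ref{csl} such that the Zariski closure of its image in $\CC^k$ has
degree at most $(2d+1)^k$.
\end{theorem}

\begin{proof}
We may assume that $x=0$ and $0\notin S$. Choose $\sigma\in\Sigma(0,\PP)$ with
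$\Reali(\sigma)\subset S$. Apply Proposition~\ref{penalty} to $\GG_1$ and an
infinitesimal $w\in W_1(\sigma)$. This gives the germ $y\ne0$ of a little path
for $\sigma$. For small $t_0$, the Zariski closure of its image is an
irreducible curve with function field $\CC(y)$. The degree of this curve is
$[\CC(y):\CC(u)]$, where $u=\lambda\cdot y$ and $\lambda\in\mathbb Z^k$ is
general. For such $\lambda$, Proposition~\ref{det} gives
$\CC(y)\subset\CC(\eps,u)$ and $f(\eps,u)=0$, with $f\ne0$ and
$\deg_Tf\le n_k$. Since $u$ is transcendental over $\CC$, the polynomial
$f(T,u)$ is not zero. Hence $[\CC(\eps,u):\CC(u)]\le n_k$.
\end{proof}

No bound smaller than $d^{k-1}$ is possible, as one sees from $x=0$ and the
set defined by $X_1>0$ and $X_{i+1}=X_i^d$ for $1\le i<k$.

\subsection{Computing isolated points}

Here the exponent of $s$ drops from $2k+1$ to $2k$.

\begin{theorem}[Isolated points]
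With $\PP$ as in Theorem~\ref{qcsl}, real univariate representations of the
isolated points of a $\PP$-semi-algebraic set $S$ can be found with
$s^{2k}d^{O(k)}$ arithmetic operations in $\D$.
\end{theorem}

\begin{proof}
We follow the reduction in \cite{BR}. With $s^{k+1}d^{O(k)}$ operations,
\cite[Algorithm 13.2]{BPR} yields $s^kd^{O(k)}$ points of $S$, with
representations of degree $O(d)^k$, which meet every semi-algebraically
connected component of $S$. The isolated points are among them. For each of
these points $x$, move $x$ to the origin as above, put $Q=\sum X_i^2$, and
compute $\Sigma(0,\PP\cup\{Q\})$ by Theorem~\ref{little}(b). This costs
$s^kd^{O(k)}$ operations per point. The point is isolated exactly when no sign
condition in this set has $\sigma(Q)=1$ and satisfies the formula for~$S$.
\end{proof}

\end{document}
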